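\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Char}{{\rm Char}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\medskip\par{\it #1}}

\numberwithin{equation}{subsection}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\title{\bf A short proof of Libgober's theorem on characteristic
varieties of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{0. Introduction.}

Zariski found that the irregularity of a cyclic multiple plane is governed
by the position of the cusps of its branch curve (\cite{Z}). Libgober
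extended this to abelian covers and arbitrary singularities, and deduced
a description of the characteristic varieties of the complement to a plane
curve (\cite{L1}, th.~3.1). The purpose of this paper is to give a short
proof of his theorem which assumes nothing about the structure of these
varieties.

The theorem can be outlined as follows. The singularities of a curve
$\cC$ with $r$ components divide the unit cube of $\RR^r$ into polytopes.
Certain faces of these polytopes, called contributing, determine linear
systems of plane curves. The irregularity of an abelian cover branched
along $\cC$ is a sum of superabundances of these systems, one for each
character of the Galois group. The exponentials of the faces with
superabundant systems, together with their conjugates, give the essential
components of the characteristic varieties. The precise statement is in 3.1.

The proof in \cite{L1} calculates the irregularity by means of adjoints of
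complete intersections. It then passes to the complement by Sakuma's formula
(\cite{Sa}), and from torsion characters to all characters by Arapura's
theorem (\cite{Ar}), which rests on the Hodge theory of logarithmic Higgs
bundles. Arapura's maps onto curves are used once more to treat the
components in coordinate tori. The calculation of irregularity has since
been streamlined and generalized by Budur and Naie (\cite{Bu}, \cite{Na};
cf.\ also \cite{A}). For the description of the components, the proofs known
to us rely on \cite{Ar} or on its refinements (\cite{ACM}, \cite{BW}). The
work closest to ours is \cite{L2}. There the unitary characters are treated
by Deligne extensions and the Hodge theory of unitary local systems, and
\cite{Ar} is invoked for the other characters.

Our proof uses only 1-forms and 2-forms on finite covers, and the four
classical facts listed in 1.4. It is based on three observations. Firstly,
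compare a vector $a\in\CC^r$ with a rational point $x$ of the smallest
rational affine subspace containing $a$. The connection defined by $a-x$ has
no non zero integer residues on any finite cover. Hence there is at least as
much cohomology at $x$ as at $a$, and the translated subtorus property
follows in a few lines (cf.\ 1.5). Secondly, the absolute values of the
residues of a logarithmic 1-form are the coefficients of a nef divisor. The
Hodge index theorem then replaces both Sakuma's formula and the maps onto
curves (3.2, Steps 3 and 5). Thirdly, the holomorphic 1-forms, divided by the
obvious multivalued factor, do not change under small displacements along a
face. This determines the depth of the corresponding torus (3.2, Step 4).

Several ingredients are borrowed. The calculation of eigenspaces in Step 1 is
the known one: it goes back to Esnault (\cite{E}) and appears in a remark in
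\cite{L1}, 3.2, and in \cite{Bu}, \cite{Na}. Logarithmic complexes are
applied to twisted cohomology in \cite{EV} and \cite{ESV}. The dependence of
cohomology on integer parts of residues is the idea of \cite{Bu} and
\cite{L2}. Intersection forms on the boundary are used for coordinate
characters in \cite{A}. Step 4 combines an observation of de Franchis on
double planes (\cite{dF}) with a wedge relation familiar from \cite{GL}.

\section{Preliminaries}

\subsection{Setting.}

Let $\cC=C_1\cup\dots\cup C_r$ be a reduced curve in $\PP^2$, transversal to
the line at infinity $L_\infty$. Let $f_i(u,v)$ be an affine equation of the
irreducible component $C_i$, let $d_i=\deg C_i$ and $d=\sum d_i$, and put
$U=\PP^2-(\cC\cup L_\infty)$. The group $H_1(U,\ZZ)$ is freely generated by
the meridians of the $C_i$. So a character of $\Gamma=\pi_1(U)$ is a point
$t\in(\CC^*)^r$. For $a\in\CC^r$ we write
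$$e(a)=(e^{2\pi\sqrt{-1}a_1},\dots,e^{2\pi\sqrt{-1}a_r}),\qquad
\theta_a=\sum a_i\frac{df_i}{f_i},\qquad l(a)=\sum d_ia_i .$$
If $A\subset\CC^r$ is an affine subspace defined over $\QQ$, then $e(A)$ is a
subtorus translated by a point of finite order. We call it a {\it torsion
coset}. The rational points of any non empty open subset of $A\cap\RR^r$ have
Zariski dense image in $e(A)$.

\subsection{Characteristic varieties.}

For $k\ge1$, the variety $\Char_k(\cC)$ is the support of the $k$-th exterior
power of the $\CC[\ZZ^r]$-module $\Gamma'/\Gamma''\otimes\CC$. It consists of
the $t$ at which the fibre of this module has dimension at least $k$. For
$t\ne1$ we have $H^*(\ZZ^r,\CC_t)=0$, so the inflation-restriction sequence
identifies the dual of the fibre with $H^1(U,\CC_t)$. Put
$$h(a)=\dim H^1(U,\CC_{e(a)}),\qquad V_k=V_k(\cC)=\{e(a)\mid h(a)\ge k\}.$$
This cohomology is calculated by smooth forms on $U$ with the differential
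$d+\theta_a\wedge$. The set $V_k$ is Zariski closed, being defined by rank
conditions on a finite cochain complex. It agrees with $\Char_k(\cC)$ away
from $1$, so the two have the same irreducible components other than
$\{1\}$. We shall work with $V_k$.

Let $\cC'$ be obtained from $\cC$ by deleting $C_i$, and let $U'\supset U$ be
its affine complement. The characters of $\pi_1(U')$ form the {\it coordinate
torus} $t_i=1$. Since $\pi_1(U)\to\pi_1(U')$ is onto, restriction is
injective on $H^1$, and $V_k(\cC')\subset V_k(\cC)$. A component of
$\Char_k(\cC)$ is {\it essential} if it does not come in this way from a
component for a smaller curve. In particular, a component which lies in no
coordinate torus is essential.

\subsection{Abelian covers.}

Let $\rho:Y\to\PP^2$ be a sequence of blow ups over the singular points of
$\cC$ such that $D=\rho^{-1}(\cC\cup L_\infty)$ has simple normal crossings.
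We keep the names $C_i$, $L_\infty$ for the proper transforms.

Given positive integers $m_1,\dots,m_r$, the equations $z_i^{m_i}=f_i$ define
a connected unbranched cover $X^\circ\to U$ with the group
$G=\bigoplus\ZZ/m_i\ZZ$. Choose a smooth projective $G$-surface
$X\supset X^\circ$ such that $B=X-X^\circ$ has simple normal crossings and
the projection extends to a morphism $\pi:X\to Y$. Put $p=\rho\pi$. The
$G$-module $H^{1,0}(X)$ of holomorphic 1-forms is the same for all non
singular projective models of the cover.

If all $m_ix_i$ are integers, put $f^x=\prod z_i^{m_ix_i}$ and define the
character $\chi_x$ of $G$ by $g^*f^x=\chi_x(g)f^x$. A subscript $\chi_x$
denotes the corresponding eigenspace. The rational forms on $X$ with
character $\chi_x$ are the products $f^x\omega$, where $\omega$ is a rational
form on $\PP^2$. Whenever $f^x$ or $\chi_x$ is written for $x\in\QQ^r$, it is
understood that the $m_ix_i$ are integers.

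\subsection{Classical results used in the proof.}

\noindent{\bf (A)} (\cite{D2}, 3.2.13 and 3.2.14, together with the Hodge
decomposition of $H^1(X,\CC)$.) Global sections of $\Omega^1_X(\log B)$ are
closed, and
$$H^1(X^\circ,\CC)=H^0(\Omega^1_X(\log B))\oplus\overline{H^{1,0}(X)},
\qquad \overline{H^{1,0}(X)}\cong H^1(\cO_X).$$

\noindent{\bf (B)} (\cite{D1}, II.3.13 and II.6.10.) If no residue of
$\theta\in H^0(\Omega^1_X(\log B))$ is a non zero integer, then the
hypercohomology of $(\Omega^\bullet_X(\log B),d+\theta\wedge)$ maps
isomorphically to the cohomology of smooth forms on $X^\circ$ with the same
differential.

\smallskip\noindent{\bf (C)} (Grauert-Riemenschneider; \cite{La}, th.~4.3.9.)
$R^ip_*\Omega^2_X=0$ for $i>0$.

\smallskip\noindent{\bf (D)} (Hodge index theorem; \cite{Ha}, V.1.9.) The
intersection form on real numerical classes of a smooth projective surface
has signature $(1,n)$. Hence, if $N_1,N_2$ are nef, $N_1\cdot N_2=0$ and
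$N_2\not\equiv0$, then $N_1\equiv cN_2$ for some $c\in\RR$.

\subsection{The components are torsion cosets.}

\begin{prop}\label{coset}
Let $a\in\CC^r$, and let $A$ be the smallest affine subspace defined over
$\QQ$ which contains $a$. Then $h(a)\le h(x)$ for all $x\in A\cap\QQ^r$.
Every irreducible component of $V_k$ is a torsion coset.
\end{prop}

\noindent{\bf Proof.} The residue of $\theta_{a-x}$ along a component $F$ of
$B$ is $n\cdot(a-x)$, where $n_i=\ord_Ff_i\in\ZZ$. If it is an integer, then
the hyperplane $\{y\mid n\cdot y=n\cdot a\}$ is defined over $\QQ$. It
therefore contains $A$, hence $x$, and the residue is zero. So (B) applies to
$\theta_{a-x}$.

Multiplication by $f^x$ identifies the forms on $U$, with differential
$d+\theta_a\wedge$, with the $\chi_x$-eigenforms on $X^\circ$, with
differential $d+\theta_{a-x}\wedge$. The hypercohomology spectral sequence
and (A) now give
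$$h(a)\le\dim H^0(\Omega^1_X(\log B))_{\chi_x}+\dim H^1(\cO_X)_{\chi_x}=h(x).$$
As $V_k$ is closed, $e(a)\in V_k$ implies $e(A)\subset V_k$. Thus $V_k$ is a
union of torsion cosets. There are only countably many of these, and an
irreducible complex variety is not a countable union of proper closed
subvarieties. So each component of $V_k$ lies in one of the cosets of this
union, and is equal to it. \hfill$\Box$

\section{Ideals and faces of quasiadjunction.}

\subsection{Forms on the cover.}

Let $E$ be an irreducible curve on $Y$. Put $\ell_E(x)=\sum x_i\,\ord_Ef_i$.
Thus $\ell_{C_i}(x)=x_i$, $\ell_{L_\infty}(x)=-l(x)$, and $\ell_E=0$ for
$E\not\subset D$. For a rational $q$-form $\omega$, let $\nu_E(\omega)$ be
its order along $E$ as a section of the bundle $\Omega^q_Y(\log D)$. Put
$$W_x=\{\mbox{rational 1-forms }\omega\mid
\nu_E(\omega)+\ell_E(x)\ge0\mbox{ for all }E\}.$$

\begin{lem}\label{forms}
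Let $x\in\QQ^r$.

a) $H^0(\Omega^1_X(\log B))_{\chi_x}=f^xW_x$. If $\ell_E(x)\notin\ZZ$, these
sections of $\Omega^1_X(\log B)$ vanish at every point of $\pi^{-1}(E)$.

b) Let $O\subset\PP^2$ be Zariski open, and let $\psi$ be a rational 2-form
regular on $O\cap U$. Then $f^x\psi$ is holomorphic on $p^{-1}(O)$ if and
only if $\nu_E(\psi)+\ell_E(x)>0$ for all $E\subset D$ which meet
$\rho^{-1}(O)$.
\end{lem}

\noindent{\bf Proof.} Near a point of $Y$, take coordinates in which the
components $E_j$ of $D$ are $\xi_j=0$. A $q$-form $\omega$ regular off $D$ is
a monomial in the $\xi_j$ times a section $\omega_0$ of $\Omega^q_Y(\log D)$
divisible by none of the $\xi_j$. So $f^x\omega=g\,\pi^*\omega_0$, where, up
to a positive continuous factor,
$$|g|=\prod|\xi_j|^{\epsilon_j},\qquad
\epsilon_j=\nu_{E_j}(\omega)+\ell_{E_j}(x).$$

a) The form $\pi^*\omega_0$ is logarithmic. If all $\epsilon_j\ge0$, then $g$
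is bounded, hence holomorphic. It vanishes over $E_j$ when $\epsilon_j>0$,
which is the case if $\ell_{E_j}(x)\notin\ZZ$. Conversely, over a general
point of $E_j$ the map $\pi$ has the form
$(\zeta_1,\zeta_2)\mapsto(\zeta_1^n,\zeta_2)$ and pulls back a logarithmic
frame to a logarithmic frame. So $\epsilon_j\ge0$ is necessary.

b) A meromorphic 2-form on a smooth surface is holomorphic exactly when it is
locally square integrable. This can be tested on $Y$, since $\pi$ is proper
and is a finite covering off $D$. There the density is
$\prod|\xi_j|^{2\epsilon_j-2}$ times the squared modulus of the coefficient
of $\omega_0$. It is integrable if and only if all $\epsilon_j>0$.
\hfill$\Box$

\subsection{Ideals of quasiadjunction.}

Let $x_i=(j_i+1)/m_i$ with $0\le j_i<m_i$. A germ $\phi$ at $P\in\CC^2$
belongs to the {\it ideal of quasiadjunction} with these parameters if
$z_1^{j_1}\cdots z_r^{j_r}\phi$ is adjoint to the surface $z_i^{m_i}=f_i$
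(cf.\ \cite{L1}, 2.1). This means that the form
$$\frac{z_1^{j_1}\cdots z_r^{j_r}\,\phi\;du\wedge dv}
{z_1^{m_1-1}\cdots z_r^{m_r-1}}
=f^x\,\frac{\phi\;du\wedge dv}{f_1\cdots f_r}$$
is holomorphic on a resolution. By Lemma \ref{forms} b), the condition along
$C_i$ is $\ord_{C_i}\phi+x_i>0$, which is automatic. What remains is
\begin{equation}\label{ideal}
\lambda_E(\phi,x):=\nu_E\Big(\frac{\phi\;du\wedge dv}{f_1\cdots f_r}\Big)
+\ell_E(x)>0\quad\mbox{for all $E$ with }\rho(E)=P .
\end{equation}
These inequalities define an ideal sheaf $\cA_x\subset\cO_{\PP^2}$ for every
real $x\in(0,1]^r$. It is trivial outside the singular points of $\cC$. Put
\begin{equation}\label{s}
s(x)=\dim H^1(\PP^2,\cA_x(d-3-\fl{l(x)})),
\end{equation}
and extend $s$ to $\RR^r$ by $\ZZ^r$-periodicity.

As in the proof of the lemma, (\ref{ideal}) says that
$|\phi|^2\prod|f_i|^{2x_i-2}$ is integrable near $P$. Hence deleting a
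component $C_i$ with $x_i=1$ does not change $\cA_x$. It does not change
$d-\fl{l(x)}$ either, so it preserves $s(x)$.

\subsection{Polytopes and faces.}

The {\it polytopes of quasiadjunction} are the sets on which $\cA_x$ is
constant. Let $\cA^+_x$ be defined by (\ref{ideal}) with $\ge$ in place of
$>$. Let $S(x)$ be the set of exceptional curves $E$ such that
$\lambda_E(\phi,x)=0$ for some germ $\phi$ of $\cA_x^+$ at $\rho(E)$. Near
$x$, the polytope of the ideal $\cA^+_x$ is given by $\ell_E(y)>\ell_E(x)$,
$E\in S(x)$. So $x$ is interior to the face of this polytope which spans
$$\{y\in\RR^r\mid \ell_E(y)=\ell_E(x)\mbox{ for all }E\in S(x)\}.$$

Accordingly, by a {\it face} $\delta$ we mean a class of points of the open
cube $(0,1)^r$ having the same $\cA_x$, $\cA_x^+$ and $S(x)$. We write
$\cA_\delta$ for $\cA_x$ and $\langle\delta\rangle$ for the above subspace.
In the language of \cite{L1}, these are the interiors of the faces of
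quasiadjunction and, for $S(x)=\emptyset$, of the polytopes. Besides the
constancy of $\cA_x$, the proof uses only the following property, so a finer
subdivision would serve as well.

\begin{lem}\label{faces}
There are finitely many faces. Each face $\delta$ is an open subset of
$\langle\delta\rangle$, which is defined over $\QQ$.
\end{lem}

\noindent{\bf Proof.} The face of $x$ is determined by the bounded integers
$\fl{\pm\ell_E(x)}$. For $E\in S(x)$ the minimum of $\lambda_E(\phi,x)$ over
$\cA_x^+$ is zero, so $\ell_E(x)$ is an integer determined by $\cA_x^+$.
Hence $\langle\delta\rangle$ is rational, is independent of $x\in\delta$, and
contains $\delta$. When $x$ moves slightly in $\langle\delta\rangle$, the non
zero numbers $\lambda_E(\phi,x)\in\ell_E(x)+\ZZ$ keep their signs, and those
which vanish for $\phi\in\cA_x^+$ remain zero. So the face does not change.
\hfill$\Box$

\medskip
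A face $\delta$ is {\it contributing} if $l$ has a constant integer value
$l(\delta)$ on it. The function $s$ is then equal on $\delta$ to the
superabundance
$$s(\delta)=\dim H^1(\PP^2,\cA_\delta(d-3-l(\delta))).$$
Let $T_\delta$ be the Zariski closure of $e(\delta)$. It is the torsion coset
defined by the complexification of $\langle\delta\rangle$. The conjugation
$x_i\mapsto1-x_i$ takes $\delta$ to a set whose exponential has the closure
$T_\delta^{-1}$.

\section{Irregularity of abelian covers and essential components.}

\subsection{Statement of the theorem.}

\begin{theo}[Libgober]\label{main}
Let $\cC$ and $X$ be as in 1.1 and 1.3.

a) The irregularity of $X$ is
$$\sum_{\cC'}\sum_\delta N(\delta)\,
\dim H^1(\PP^2,\cA_\delta(\deg\cC'-3-l(\delta))).$$
Here $\cC'$ runs through the unions of components of $\cC$, $\delta$ runs
through the contributing faces of $\cC'$, and $N(\delta)$ is the number of
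$x\in\delta$ such that $m_ix_i\in\ZZ$ for all $C_i\subset\cC'$.

b) If $x=(\frac{j_1+1}{m_1},\dots,\frac{j_r+1}{m_r})$ lies in a contributing
face $\delta$ of $\cC$, then $\dim H^{1,0}(X)_{\chi_x}=s(\delta)$.

c) Let $\delta$ be a contributing face of $\cC$ with $s(\delta)>0$. Let
$\langle\delta\rangle$ be given by independent equations
$\sum_i b_{ji}x_i=\beta_j$, where $(b_{ji})$ is an integer matrix whose
maximal minors have g.c.d.\ $1$. Then $T_\delta$ is given by
\begin{equation}\label{eqs}
\prod_i t_i^{b_{ji}}=e^{2\pi\sqrt{-1}\beta_j}.
\end{equation}
The number $k(\delta)=s(x)+s(-x)$ is the same for all rational $x\in\delta$,
and $T_\delta$, $T_\delta^{-1}$ lie in $\Char_k(\cC)$ if and only if
$k\le k(\delta)$.

For each $k\ge1$, the maximal members of the finite family
\begin{equation}\label{family}
\{\,T_\delta,\ T_\delta^{-1}\mid\delta\mbox{ is contributing},\
s(\delta)>0,\ k(\delta)\ge k\,\}
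\end{equation}
are essential components of $\Char_k(\cC)$. Every other essential component
is a single torsion point having a coordinate equal to $1$.
\end{theo}

\noindent{\it Remarks.} 1. The character in b) is
$\chi_1^{j_1+1}\cdots\chi_r^{j_r+1}$ in the notation of \cite{L1}. This is
the character which occurs in the proof given there; in formula (3.1.2) of
that paper the exponents are shifted by one.

2. Part c) makes explicit two qualifications of the wording in \cite{L1}.
One must take maximal members, and one must allow for isolated points in
coordinate tori. The statement is false without either of them (cf.\ 3.3).
On the other hand, \cite{L1} describes only the components which have
positive dimension or are torsion points. By Proposition \ref{coset} there
are no others.

\subsection{Proof of the theorem.}

Throughout the proof, $x$ denotes a rational point.

\step{Step 1. The eigenspaces.} Let $x\in(0,1]^r$. Apply Lemma \ref{forms} b)
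to $\psi=\phi\,du\wedge dv/(f_1\cdots f_r)$ with $\phi$ rational. Over $\CC^2$
the conditions say that $\phi$ is a section of $\cA_x$. Along $L_\infty$ the
condition is $\ord_{L_\infty}\phi+d-2-l(x)>0$, i.e.\ $\phi$ has a pole of
order at most $d-3-\fl{l(x)}$. Thus
\begin{equation}\label{push}
(p_*\Omega_X^2)_{\chi_x}\cong\cA_x(d-3-\fl{l(x)}).
\end{equation}
By (C), the first cohomology of this sheaf is $H^1(\Omega^2_X)_{\chi_x}$. This
space is Serre dual to $H^1(\cO_X)_{\chi_{-x}}$, which is conjugate to
$H^{1,0}(X)_{\chi_x}$. Therefore, for all $x\in\QQ^r$,
\begin{equation}\label{eigen}
\dim H^{1,0}(X)_{\chi_x}=s(x).
\end{equation}
This proves b). Together with (A) and Lemma \ref{forms} a), it also gives
\begin{equation}\label{h}
h(x)=\dim W_x+s(-x).
\end{equation}
Note that {\it $h(x)$ depends only on the integers $\fl{\ell_E(x)}$}. Indeed,
$W_x$ is defined by $\nu_E\ge-\fl{\ell_E(x)}$, and $s(-x)$ is the dimension
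of $H^1$ of the sheaf $(p_*\Omega^2_X)_{\chi_{-x}}$, which is defined by
$\nu_E>\fl{\ell_E(x)}$ for $E\subset D$.

\step{Step 2. Vanishing outside the contributing faces.} We show first that
$s(x)=0$ if $l(x)\notin\ZZ$. Let $\eta\in H^{1,0}(X)_{\chi_x}$ and
$K=p^{-1}(L_\infty)$. By Lemma \ref{forms} a), $\eta$ vanishes along $K$ as a
logarithmic form, so it restricts to zero on each component of $K$. Being
closed, it has near each point of $K$ a unique primitive vanishing on $K$.
These primitives glue to a holomorphic function $g$ on a neighborhood of $K$.
For a general line $\Lambda$ close to $L_\infty$, every component of
$p^{-1}(\Lambda)$ is a compact curve in this neighborhood which meets $K$.
So $g$ vanishes on it. Such curves fill an open set, and hence $\eta=dg=0$.

Now let $x$ lie in a face $\delta$ which is not contributing, and suppose
that $l(x)\in\ZZ$. Then $l$ is not constant on $\delta$. By Lemma
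\ref{faces} there is a rational $y\in\delta$ with $l(x)<l(y)<l(x)+1$, and
(\ref{s}) gives $s(x)=s(y)=0$. So in the open cube $s(x)=0$ unless $x$ lies
in a contributing face.

By (\ref{eigen}), the irregularity of $X$ is the sum of $s(x)$ over all
$x\in(0,1]^r$ with $m_ix_i\in\ZZ$. The point $(1,\dots,1)$ contributes
$\dim H^1(\cO_{\PP^2}(-3))=0$. Group the other points according to the curve
$\cC'=\bigcup_{x_i\ne1}C_i$. By 2.2, $s(x)$ can be calculated on $\cC'$, and
the vanishing just proved, applied to $\cC'$, yields a).

\step{Step 3. The divisor of residues.} Let $\eta\in f^xW_x$. Its residue
$r_F$ along a component $F$ of $B$ is a holomorphic function on $F$, hence a
constant. Put
$$R(\eta)=\sum_F|r_F|\,F.$$
This divisor has two properties.

\smallskip
(i) {\it Its support is disjoint from $\pi^{-1}(E)$ if $\ell_E(x)\notin\ZZ$.}
Indeed, if $F$ meets $\pi^{-1}(E)$, then $r_F$ vanishes at a common point by
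Lemma \ref{forms} a).

(ii) {\it It is nef.} Since it is effective, we need only intersect it with
the curves $F\subset B$ such that $F^2<0$. By the residue theorem, the class
of $\sum r_FF$ in $H^2(X,\CC)$ is zero. Intersecting this class with $F$
gives
$$-|r_F|\,F^2=\Big|\sum_{F'\ne F}r_{F'}\,F'\cdot F\Big|
\le\sum_{F'\ne F}|r_{F'}|\,F'\cdot F,$$
that is, $R(\eta)\cdot F\ge0$.

\smallskip
Suppose that no $x_i$ is an integer. A component of $B$ which is not
contracted by $p$ maps onto some $C_i$, or onto $L_\infty$, which meets $C_1$
in $Y$. By (i) it does not occur in $R(\eta)$. Hence
$R(\eta)\cdot p^*L_\infty=0$. As $(p^*L_\infty)^2>0$, (D) gives
$R(\eta)\equiv0$. So the effective divisor $R(\eta)$ is zero, and $\eta$ is
holomorphic. We conclude that, {\it if no $x_i$ is an integer},
\begin{equation}\label{pure}
f^xW_x=H^{1,0}(X)_{\chi_x},\qquad \dim W_x=s(x),\qquad h(x)=s(x)+s(-x).
\end{equation}

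\step{Step 4. Moving along a face.} Let $\delta$ be contributing,
$s(\delta)>0$ and $x\in\delta$. We claim that $T_\delta\subset V_{h(x)}$. By
density, it is enough to prove $h(y)\ge h(x)$ for rational $y\in\delta$,
$y\ne x$, which are so close to $x$ that
$$\fl{\ell_E(y)}\le\fl{\ell_E(x)}\quad\mbox{for all }E.$$
For such $y$ we have $W_y\subset W_x$. Both spaces have dimension
$s(\delta)$, so they coincide. Take $\omega\ne0$ in this space and put
$\theta=\theta_{y-x}\ne0$. The forms $f^x\omega$ and $f^y\omega$ are closed,
i.e.
$$d\omega+\theta_x\wedge\omega=0=d\omega+\theta_y\wedge\omega .$$
Hence $\theta\wedge\omega=0$.

Let $\omega'\in W_{-x}$. By (\ref{pure}), $f^x\omega\wedge f^{-x}\omega'$ is a
$G$-invariant holomorphic 2-form on $X$. By (\ref{push}) it is a section of
$\cO_{\PP^2}(-3)$, so it is zero. Therefore $\omega'=g\theta$ for a rational
function $g$. We check that $\nu_E(\omega')\ge\ell_E(y)$ for all $E$. This is
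clear if $\ell_E(y)=\ell_E(x)$. Otherwise $\theta$ has a non zero residue
along $E$. Since $f^{-x}g\theta$ is holomorphic, $f^{-x}g$ vanishes along the
curves of $X$ which map onto $E$. Hence the integer $\nu_E(\omega')=\ord_Eg$
exceeds $\ell_E(x)$, and
$$\nu_E(\omega')\ge\fl{\ell_E(x)}+1>\ell_E(y).$$
Thus $W_{-x}\subset W_{-y}$, and (\ref{pure}) gives $h(y)\ge h(x)$.

\step{Step 5. Components in coordinate tori.} Let $V$ be a component of $V_k$
of positive dimension lying in a coordinate torus, say $t_1=1$. We show that
it is not essential. By Proposition \ref{coset}, $V=e(A)$ with $A$ defined
over $\QQ$. We may assume that the first coordinate vanishes on $A$. Take
$x\in A$ such that $e(x)$ lies on no other component of $V_k$, and such that
$\ell_E(x)\notin\ZZ$ whenever $\ell_E$ is not constant on $A$. These
conditions exclude a proper closed subset of $V$, so such points $e(x)$ are
Zariski dense in $V$.

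We claim that a form $\eta\in f^xW_x$ has no residue along the curves of $X$
which map onto $C_1$. Let $n\ne0$ be an integer vector parallel to $A$, and
let $Z$ be the divisor of zeros of $f^n$ on $Y$. It is non zero, and it is
nef because it is linearly equivalent to the divisor of poles. Its components
$E$ satisfy $\ell_E(x)\notin\ZZ$; in particular $C_1$ is not among them. By
(ii) and (i), $N=\pi_*R(\eta)$ is nef and $N\cdot Z=0$. So $N\equiv cZ$ by
(D). Let $w_i$ be the coefficient of $C_i$ in $N-cZ$. Then
$$N-cZ=\sum_E\ell_E(w)E,$$
because the difference is a numerically trivial combination of $L_\infty$ and
the exceptional curves, whose classes are independent.

It follows that $\ell_E(w)\ge0$ whenever $\ell_E(x)\in\ZZ$. So for small
$\varepsilon\ge0$ the point $x+\varepsilon w$ lies in the convex set
$$Q=\{y\in\RR^r\mid\fl{\ell_E(y)}=\fl{\ell_E(x)}\mbox{ for all }E\}.$$
This set is defined by rational inequalities, so its rational points are
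dense in it. By the last remark of Step 1, $h=h(x)\ge k$ at these points.
Hence $e(x+\varepsilon w)\in V_k$. By the choice of $x$, this point lies in
$V$ for all small $\varepsilon\ge0$. Therefore $w_1=0$. As $w_1$ is the
coefficient of $C_1$ in $N$, the claim follows.

Since $x_1=0$, we may take $m_1=1$. Then, over a general point of $C_1$, the
map $p$ is unramified and $f^x$ is a unit. By (A), each class in
$H^1(U,\CC_{e(x)})$ is represented by $f^{-x}(\eta+\overline{\eta'})$ with
$\eta\in f^xW_x$ and $\eta'\in H^{1,0}(X)_{\chi_{-x}}$. The rational forms
$f^{-x}\eta$ and $f^x\eta'$ have no pole along $C_1$, the first by the claim
and the second because $\eta'$ is holomorphic. So the representative extends
smoothly to the affine complement $U'$ of $\cC'=C_2\cup\dots\cup C_r$. Thus
$H^1(U',\CC_{e(x)})\to H^1(U,\CC_{e(x)})$ is onto, and $e(x)\in V_k(\cC')$. By
density $V\subset V_k(\cC')\subset V_k(\cC)$. Hence $V$ is a component of
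$V_k(\cC')$.

\step{Step 6. Proof of c).} The condition on the minors means that
$(b_{ji})$ maps $\ZZ^r$ onto the full integer lattice. So if $e(a)$ satisfies
(\ref{eqs}), an integer translate of $a$ satisfies
$\sum_i b_{ji}a_i=\beta_j$. This gives the equations of $T_\delta$.

By Step 4, $h(y)\ge h(x)$ for any two rational points $x,y$ of $\delta$. So
$h$ is constant on these points, and its value is $k(\delta)$ by
(\ref{pure}). Since also $h(-x)=h(x)$, each of $T_\delta$, $T_\delta^{-1}$
lies in $V_k$ exactly when $k\le k(\delta)$.

Let $V$ be a component of $V_k$ which lies in no coordinate torus. By
Proposition \ref{coset}, the points $e(x)\in V$ with rational $x\in(0,1)^r$
are Zariski dense in $V$. For each of them $s(x)+s(-x)\ge k\ge1$. By Step 2,
$x$ or its conjugate lies in a contributing face $\delta$ with $s(\delta)>0$,
and $k(\delta)=h(x)\ge k$. So $V$ is contained in the union of the finite
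family (\ref{family}), and hence in one of its members. That member is
irreducible and lies in $V_k$, so it equals $V$ and is maximal.

Conversely, a maximal member of (\ref{family}) is contained in a component of
$V_k$. This component lies in no coordinate torus, so it belongs to the
family, and the two coincide. It is essential by 1.2. Any other essential
component lies in a coordinate torus. It is a point by Step 5, and has finite
order by Proposition \ref{coset}. \hfill$\Box$

\subsection{Examples.}

\noindent{\it Example 1.} Let $C_1,C_2,C_3$ belong to a pencil of cubics with
nine distinct base points, where $C_1$ is cuspidal and $C_2,C_3$ are smooth.
Consider the points of the open cube with $x_1+x_2+x_3=1$. Here $l(x)=3$, so
the linear systems consist of cubics. The ideal $\cA_x$ is the maximal ideal
at each base point. At the cusp it is the maximal ideal for $x_1\le\frac16$
and is trivial otherwise. There are three contributing faces, given by
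$x_1>\frac16$, $x_1=\frac16$ and $x_1<\frac16$.

On the first face, nine points impose eight conditions on cubics. On the
other two, ten points impose nine conditions. So $s(\delta)=1$ in each case.
At the conjugate points the sheaf in (\ref{s}) is $\cO_{\PP^2}$ or the ideal
of one point. Hence $s(-x)=0$ and $k(\delta)=1$. The first and third faces
give the torus $t_1t_2t_3=1$. The second gives a curve inside this torus,
which is not a component of any $\Char_k(\cC)$. So one has to take maximal
members in (\ref{family}).

\medskip\noindent{\it Example 2.} Artal, Carmona and Cogolludo constructed a
union of a conic and a quartic for which $(-1,1)$ is an essential component
of $\Char_1$ (\cite{ACC}, sect.~3). No coset $T_\delta^{\pm1}$ with $\delta$
in the open cube is equal to this point. So the exception in the last
sentence of Theorem \ref{main} does occur.

\end{document}
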